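# Hypercharge and baryon minus lepton number in $E_6$ and flipped models with arbitrary fermions

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the assignments of hypercharge and baryon minus lepton number in unified models $H\times K$, where the simple group $H$ contains colour and weak isospin (at level one if $H=SU(N)$). The fermion representation is arbitrary. The chiral spectrum of the Standard Model defines a quartic polynomial, and we prove that its roots fix the charges of the $({\bf 3},{\bf 2})$ gauge bosons. It follows that the three hypercharges, three $B-L$ assignments and six pairs known for the ${\bf 27}$ of $E_6$ are complete for every representation, even with additional gauge factors. The corresponding lists for $SU(5)\times K$ and $SO(10)\times K$ are also obtained, and flipped $E_6$ is excluded. We further show that $U(1)_Y\times U(1)_{B-L}$ contains every symmetry in $E_6$, continuous or discrete, that commutes with the Standard Model and can stay unbroken without light charged exotic fermions.

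## 1 Introduction

A grand unified theory (GUT) of rank greater than four can contain the Standard Model (SM) in several ways. In $SO(10)$ there are two choices of hypercharge, which give the Georgi-Glashow model [1] and flipped $SU(5)$ [2]. The choice matters because it fixes the charges of the gauge bosons that mediate proton decay.

In the $E_6$ GUT [3] with fermions in the ${\bf 27}$ there are three choices of hypercharge [4]. Harada [5] showed that there are also three choices of $B-L$, that six of the nine pairs are consistent, and that $B-L$ never commutes with $SU(3)_R$. Such lists are used in flipped $SO(10)$ models [6] and in studies of $Z'$ bosons and intermediate symmetries [7]. They are found by looking for the quarks and leptons inside the ${\bf 27}$.

Experiment requires much less. Only the net chiral spectrum is observed, and it could result from cancellations among large representations. For simple groups, Fonseca [8] scanned $SO(10)$ and $E_6$ representations up to dimension $10^6$ and found only the usual hypercharge. Agrawal, Nee and Reig [9] recently obtained constraints valid in every dimension, and found new embeddings in $SU(8m+4)$. They concern the hypercharge in a simple group.

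Classifications that allow product groups or an extra $U(1)$ fix the fermion content [10], or work within the ${\bf 27}$ [11]. Barr [12] observed that flipped embeddings exist also for $E_6$ and $E_7$. To our knowledge it has not been decided whether large representations can turn these into chiral models, or can give new assignments of $B-L$.

In this paper we answer these questions, with no bound on the representation. We obtain the following results.

1. In $H\times K$, the charges $(Y,B-L)$ of a $({\bf 3},{\bf 2})$ gauge boson can take only three values, each at most once.
2. Harada's lists are complete in $E_6\times K$. Their restrictions give the complete lists for $SO(10)\times K$ and $SU(5)\times K$. No other orthogonal, symplectic or exceptional $H$ is possible.
3. Let any further subgroup of $E_6$ commuting with the SM be left unbroken. Then the fermions kept massless are exactly those of copies of the ${\bf 27}$, unless they include multiplets of weak isospin at least one.

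For trivial $K$, the statement about hypercharge alone overlaps with [8, 9]. What is new is the treatment of flipped groups, of $B-L$ and of general unbroken symmetries. Our tool is the Weyl invariance of the net spectrum, which also underlies no-go theorems for $R$ symmetries [13]. We turn it into a divisibility condition on a single polynomial.

Section 2 derives this condition and applies it to $SU(5)$ and $SO(10)$. Section 3 treats $E_6$. Section 4 discusses models, and section 5 concludes.

## 2 Particle assignment in $SU(5)$ and $SO(10)$

Let the gauge group be $G=H\times K$. Here $H$ is compact, simple and simply connected, and $K$ is any compact connected group, possibly trivial. The group $SU(3)_C\times SU(2)_L$ is embedded in $H$. The generators
$$Y=Y_H+Y_K,\qquad B-L=(B-L)_H+(B-L)_K$$
commute with it and with each other. We use $Q_{em}=I_{3L}+Y$, so our $Y$ is the $Y/2$ of [5].

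We call the embedding *standard* if, up to an automorphism of $H$, it passes through the usual $SU(5)$ generated by roots of $H$. For $H=SU(N)$ we assume this; it is the level-one condition, and is automatic for $N=5$. For the other groups we will prove it.

The left-handed fermions form any finite-dimensional representation $R$ of $G$. Anomaly cancellation is not assumed. Decompose $R$ under an unbroken subgroup, and discard all self-conjugate multiplets and all conjugate pairs. The remaining fermions admit no invariant mass, and we call them *protected*. Knowing them is equivalent to knowing, on that subgroup, the function
$$C(g)={\rm tr}_R\,g-{\rm tr}_R\,g^{-1}. \tag{2.1}$$

We consider two conditions.

**(A)** Under the SM group, the protected fermions carrying colour or weak isospin are $n\ge1$ copies of $q,u^c,d^c,l$.

**(B)** The same is true under ${\rm SM}\times U(1)_{B-L}$, with the usual charges $(Y,B-L)$:
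$$q=({\bf 3},{\bf 2})_{\frac16,\frac13},\quad u^c=({\bf 3^*},{\bf 1})_{-\frac23,-\frac13},\quad d^c=({\bf 3^*},{\bf 1})_{\frac13,-\frac13},\quad l=({\bf 1},{\bf 2})_{-\frac12,-1}.$$

Condition (B) implies (A). It says that the exotic triplets and doublets can be heavy while $B-L$ is unbroken, as in [5]. Neither condition restricts the singlets of $SU(3)_C\times SU(2)_L$.

**Result 1.** *Under (A), the group $H$ is $SU(N)$, $SO(10)$ or $E_6$, and the embedding is standard. The hypercharges of the $({\bf 3},{\bf 2})$ gauge bosons, counted with multiplicity, are contained in the list*
$$-\tfrac56,\quad \tfrac16,\quad \tfrac16. \tag{2.2}$$
*Under (B), their charges $(Y,B-L)$ are distinct members of the list*
$$\left(-\tfrac56,-\tfrac23\right),\quad\left(\tfrac16,-\tfrac23\right),\quad\left(\tfrac16,\tfrac13\right). \tag{2.3}$$

We first derive the two lists for standard embeddings in $SU(N)$, $SO(10)$ and $E_6$. We then show that nothing else occurs.

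**The divisibility condition.** Write the maximal torus $T_0$ of $SU(3)_C\times SU(2)_L$ as $x={\rm diag}(x_1,x_2,x_3)$ and ${\rm diag}(w,w^{-1})$. Every character of this group is a polynomial in
$$c=\sum_a x_a,\qquad \bar c=\sum_a x_a^{-1},\qquad \delta=w+w^{-1}.$$
Let $T$ be a maximal torus of $G$ with respect to which $SU(3)_C\times SU(2)_L$ is generated by roots. Let $S\subset T$ be the subgroup commuting with $SU(3)_C\times SU(2)_L$, so that $T=S\,T_0$. The identity component of $S$ is a maximal torus of the centralizer of $SU(3)_C\times SU(2)_L$. We may therefore take $Y$ and $B-L$ to be generators of $S$.

The adjoint of $H$ contains $m$ copies of $({\bf 3},{\bf 2})$, with $m=1,2,3$ for $SU(N)$, $SO(10)$, $E_6$. An element $\gamma\in S$ acts on them by phases $s_1(\gamma),\dots,s_m(\gamma)$. Put
$$\Pi_\gamma(s)=\prod_{i=1}^m\big(s-s_i(\gamma)\big).$$

Let $F$ be any linear combination of characters of $G$, and write $F(\gamma\cdot(x,w))=F_\gamma(c,\bar c,\delta)$. For $\delta,\delta'\in[-2,2]$ define the Laurent polynomial
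$$D_\gamma(s)=F_\gamma\!\left(\frac{\delta'}{s}+s^2,\ \delta's+\frac1{s^2},\ \delta\right)-F_\gamma\!\left(\frac{\delta}{s}+s^2,\ \delta s+\frac1{s^2},\ \delta'\right). \tag{2.4}$$
We claim that *$\Pi_\gamma$ divides $D_\gamma$ for every $\gamma\in S$.*

To prove this, fix $i$ and consider the two roots $\rho_1=s_ix_1w^{-1}$ and $\rho_2=s_ix_2w$ of the $i$-th boson. In additive notation $\rho_1-\rho_2=\alpha-\beta$, where $\alpha=x_1/x_2$ and $\beta=w^2$ are orthogonal roots. All roots have the same length. Hence $\rho_1\perp\rho_2$, and the coroots obey $\rho_1^\vee-\rho_2^\vee=\alpha^\vee-\beta^\vee$.

Now set $s=s_i(\gamma)$ and $\delta'=v+v^{-1}$, and take
$$g=\gamma\cdot(x,w),\qquad x={\rm diag}\!\left(\frac vs,\ \frac1{vs},\ s^2\right).$$
Then $\rho_1(g)=v/w$ and $\rho_2(g)=w/v$. The product of the two Weyl reflections maps $g$ to
$$g\;\rho_1^\vee(w/v)\;\rho_2^\vee(v/w)=g\;\alpha^\vee(w/v)\;\beta^\vee(v/w).$$
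This is $g$ with $v$ and $w$ interchanged and with the same $\gamma$. Since $F$ is Weyl invariant, $D_\gamma(s_i(\gamma))=0$.

The claim follows whenever the $s_i(\gamma)$ are distinct. Such $\gamma$ are dense in $S$, because two bosons with equal charges under all generators of $S$ would have the same roots. Multiply $D_\gamma$ by a fixed power of $s$ to make it a polynomial. Its remainder on division by the monic polynomial $\Pi_\gamma$ is continuous in $\gamma$, so it vanishes on all of $S$. This proves the claim, including multiple roots.

Suppose that at some $\gamma$ only triplets, doublets and singlets survive:
$$F_\gamma=a\,c\delta+a'\,\bar c\delta+b\,\bar c+b'c+e\,\delta+k. \tag{2.5}$$
Substitution in (2.4) gives $D_\gamma=(\delta-\delta')s^{-2}P(s)$. Therefore
$$\Pi_\gamma(s)\ \text{ divides }\ P(s)=as^4-bs^3+es^2-b's+a'. \tag{2.6}$$

**The polynomial of the Standard Model.** Assume (B), and take $F=C$ and $\gamma=\exp[i\theta Y+i\phi(B-L)]$. Define
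$$\sigma_1=e^{-\frac{5i\theta}6-\frac{2i\phi}3},\qquad \sigma_2=e^{\frac{i\theta}6-\frac{2i\phi}3},\qquad \sigma_3=e^{\frac{i\theta}6+\frac{i\phi}3},$$
which satisfy $\sigma_1\sigma_2\sigma_3^4=1$. The phases of $q,u^c,d^c,l$ are $\sigma_3$, $\sigma_1\sigma_3$, $\sigma_2\sigma_3$ and $\sigma_1\sigma_2\sigma_3$. Subtracting the complex conjugates, we find
$$a=n\sigma_3,\qquad a'=-n\sigma_1\sigma_2\sigma_3^3,\qquad e=n(\sigma_1\sigma_2\sigma_3-\sigma_3^3),$$
$$b=n\sigma_3(\sigma_1+\sigma_2),\qquad b'=-n\sigma_3^3(\sigma_1+\sigma_2).$$
The polynomial factorizes:
$$P(s)=n\sigma_3\,(s-\sigma_1)(s-\sigma_2)(s-\sigma_3)(s+\sigma_3). \tag{2.7}$$

For small $\theta,\phi$ all $s_i(\gamma)$ are close to $1$, so the root $-\sigma_3$ is not available. We may also choose $\theta,\phi$ so that the finitely many charge pairs involved give different phases. Then (2.6) is the statement (2.3). Under (A) alone we set $\phi=0$. Then $\sigma_2=\sigma_3$ is a double root, and we obtain (2.2).

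**The possible groups.** On $SU(3)_C\times SU(2)_L$, condition (A) reads
$$C=n(c-\bar c)(\delta-2). \tag{2.8}$$
Put $(x,w)=e^{ih}$, with $x_a=e^{i\xi_a}$ and $w=e^{i\omega}$. The terms of fifth order give
$${\rm tr}_R\,h^5=60\,n\,\xi_1\xi_2\xi_3\,\omega^2. \tag{2.9}$$
Thus $H$ has a non-zero invariant polynomial of degree five. By the known degrees of the basic invariants [14], $H$ is $SU(N)$, $SO(10)$ or $E_6$. In the last two cases this invariant is unique up to a factor.

For $SO(10)$ the invariant is the Pfaffian $\lambda_1\cdots\lambda_5$, where $\pm\lambda_j$ are the weights of the ${\bf 10}$. By (2.9) and unique factorization, the $\lambda_j$ restrict to non-zero multiples of $\xi_1,\xi_2,\xi_3,\omega,\omega$. No weight depends on both colour and isospin. So the ${\bf 10}$ is the sum of a real six-dimensional representation of $SU(3)_C$ and a real four-dimensional representation of $SU(2)_L$, both without zero weights. The only possibility is
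$${\bf 10}=({\bf 3},{\bf 1})+({\bf 3^*},{\bf 1})+2\,({\bf 1},{\bf 2}),$$
which is the standard embedding. The case of $E_6$ is completed in section 3.

**The assignments.** We use the generators of [5]. The generator $Z\in su(5)$ is defined by ${\bf 5}=({\bf 3},{\bf 1})_{-1/3}+({\bf 1},{\bf 2})_{1/2}$, and $V\in so(10)$ by ${\bf 16}={\bf 10}_{-1}+{\bf 5^*}_3+{\bf 1}_{-5}$.

In $SU(5)$ the single boson has $Z=-5/6$. Hence in $SU(5)\times K$ we must have $Y_H=Z$ or $Y_H=-Z/5$. The allowed pairs $(Y_H,(B-L)_H)$ are
$$\left(Z,\tfrac45Z\right),\qquad\left(-\tfrac15Z,\tfrac45Z\right),\qquad\left(-\tfrac15Z,-\tfrac25Z\right). \tag{2.10}$$

In $SO(10)$ the two bosons have $(Z,V)=(-5/6,0)$ and $(1/6,4)$. Their charges determine any combination of $Z$ and $V$. So $SO(10)\times K$ has three assignments of hypercharge:

1. $Y_H=Z$, with boson charges $(-\frac56,\frac16)$;
2. $Y_H=-\frac15(Z+V)$, with $(\frac16,-\frac56)$;
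3. $Y_H=-\frac1{20}(4Z-V)$, with $(\frac16,\frac16)$.

The third is flipped $SO(10)$. There are three assignments of $B-L$:

1. $(B-L)_H=-\frac15(V-4Z)$, with boson charges $(-\frac23,-\frac23)$;
2. $(B-L)_H=\frac1{20}(16Z+V)$, with $(-\frac23,\frac13)$;
3. $(B-L)_H=-\frac1{20}(8Z+3V)$, with $(\frac13,-\frac23)$.

The list (2.3) removes the pairs numbered $(1,3)$, $(2,2)$ and $(3,1)$, and leaves six.

## 3 Particle assignment in $E_6$

**The embedding.** There are twelve classes of $su(3)+su(2)$ in $e_6$ [8, 11]. We show that (2.8) selects the standard one. The reduction to Levi subalgebras below is also used in [11]. Branching rules are taken from [15].

The representation ring of $E_6$ is generated by ${\bf 78}$, ${\bf 27}$, ${\bf 27^*}$, $\Lambda^2{\bf 27}$, $\Lambda^2{\bf 27^*}$ and $\Lambda^3{\bf 27}$ [14]. This gives a useful test:

$(*)$ If $g\in E_6$ has the same eigenvalues on ${\bf 27}$ and ${\bf 27^*}$, then $C(g)=0$ for every $R$.

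Colour commutes with $I_{3L}$, so it lies in a proper Levi subalgebra. The maximal ones have semisimple parts $D_5$, $A_5$, $A_4+A_1$ and $2A_2+A_1$. Since $A_4\subset D_5$ and $2A_2\subset A_5$, colour lies in $so(10)$ or $su(6)$. Apart from an $su(3)$ generated by roots, there are four cases up to conjugation.

1. The vector of $so(10)$ is ${\bf 8}+{\bf 1}+{\bf 1}$. The ${\bf 27}$ then consists of colour octets and singlets. It is self-conjugate under $SU(3)_C\times SU(2)_L$, so $(*)$ contradicts (2.8).

2. The ${\bf 6}$ of $su(6)$ is ${\bf 3}+{\bf 3}$. From ${\bf 27}=\Lambda^2{\bf 6}+2\cdot{\bf 6^*}$ we get ${\rm tr}_{27}h^5=10p_2p_3-12p_5$, where $p_j={\rm tr}_6h^j$. For the colour generator ${\rm diag}(1,1,-2)$ this equals $-720$. But by (2.9) the unique quintic invariant must vanish on colour alone.

3. The ${\bf 6}$ is a colour sextet. The same trace equals $-1440$, which is again a contradiction.

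4. The ${\bf 6}$ is ${\bf 3}+{\bf 3^*}$. Colour then lies in two factors of an $su(3)^3$ subalgebra and commutes with the third factor $su(3)'$. The decomposition ${\bf 78}={\bf 35}+2\cdot{\bf 20}+3\cdot{\bf 1}$ contains $1+4+3=8$ colour singlets. So $su(3)'$ is the whole centralizer, and it contains weak isospin. Under $su(3)_C+su(3)'$ the ${\bf 27}$ is $({\bf 8}+{\bf 1},{\bf 1})+({\bf 3},{\bf 3})+({\bf 3^*},{\bf 3^*})$, up to conjugation of $su(3)'$. This is self-conjugate, and $(*)$ applies.

Thus colour is generated by roots. All such subalgebras are conjugate, and the centralizer is $SU(3)_L\times SU(3)_R$, with
$${\bf 27}=({\bf 3},{\bf 3},{\bf 1})+({\bf 3^*},{\bf 1},{\bf 3^*})+({\bf 1},{\bf 3^*},{\bf 3}). \tag{3.1}$$

Let $\chi_L,\chi_R$ be the characters of $SU(2)_L$ on the triplets of these two factors. Each is one of $3$, $\delta+1$ and $\delta^2-1$. Wherever $\chi_L=\chi_R$, the two $SU(3)$ elements have the same eigenvalues, closed under inversion. By (3.1) and $(*)$, $C$ vanishes there for all $x$. By (2.8) this may happen only at $\delta=2$.

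This excludes equal characters. It also excludes the pair $\{\delta^2-1,3\}$, which agree at $\delta=-2$, and the pair $\{\delta^2-1,\delta+1\}$, which agree at $\delta=-1$. Only $\{\delta+1,3\}$ remains, and this is the standard embedding. The proof of Result 1 is complete.

**The assignments.** Define $V'$ by ${\bf 27}={\bf 16}_1+{\bf 10}_{-2}+{\bf 1}_4$. The three bosons form an antitriplet of $SU(3)_R$, and their charges are given in table 1. The matrix of their $Z,V,V'$ charges is invertible, so the boson charges determine $Y_H$ and $(B-L)_H$. Since $m=3$, the lists (2.2) and (2.3) must be used completely.

**Result 2.** *In $E_6\times K$, for any $R$, condition (A) allows only the three assignments*

1. $Y_H=Z$,
2. $Y_H=-\frac15(Z+V)$,
3. $Y_H=-\frac1{20}(4Z-V-5V')$.

*Condition (B) allows only the three assignments*

1. $(B-L)_H=-\frac15(V-4Z)$,
2. $(B-L)_H=\frac1{20}(16Z+V+5V')$,
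3. $(B-L)_H=-\frac1{20}(8Z+3V-5V')$,

*and only the six pairs other than $(1,3)$, $(2,2)$ and $(3,1)$.*

| boson | $Z$ | $V$ | $V'$ | $Y$ in assignments 1, 2, 3 | $B-L$ in assignments 1, 2, 3 |
|---|---|---|---|---|---|
| 1 | $-5/6$ | $0$ | $0$ | $-5/6,\ 1/6,\ 1/6$ | $-2/3,\ -2/3,\ 1/3$ |
| 2 | $1/6$ | $4$ | $0$ | $1/6,\ -5/6,\ 1/6$ | $-2/3,\ 1/3,\ -2/3$ |
| 3 | $1/6$ | $-1$ | $-3$ | $1/6,\ 1/6,\ -5/6$ | $1/3,\ -2/3,\ -2/3$ |

*Table 1: Charges of the $({\bf 3},{\bf 2})$ gauge bosons of $E_6$.*

These are Harada's assignments. His six pairs are the $3!$ orderings of the roots $\sigma_1,\sigma_2,\sigma_3$ of (2.7), and the Weyl group of $SU(3)_R$ permutes them. The three bosons never have equal $B-L$. Hence, for every representation, $B-L$ fails to commute with $SU(3)_R$.

**Other unbroken symmetries.** For the rest of this section take $G=E_6$ and assume (A). By Result 2 we may set $Y=Z$. The SM then shares its maximal torus $T_5$ with the Georgi-Glashow $SU(5)$. The centralizer of $T_5$ is $T\cdot SU(2)_E$, where $SU(2)_E$ commutes with $SU(5)$ and mixes bosons 2 and 3.

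Let $\Gamma$ be any closed subgroup of $E_6$ commuting with the SM. It may be finite or continuous, abelian or not.

**Result 3.** *Either the fermions protected by ${\rm SM}\times\Gamma$ are exactly those protected in $n\times{\bf 27}$, or they include a multiplet of weak isospin at least one.*

Suppose there is no such multiplet. We must show that
$$C=n(\chi_{27}-\chi_{27^*}) \tag{3.2}$$
on $\gamma T_5$ for each $\gamma\in\Gamma$. Conjugating by $SU(2)_E$, we may take $\gamma\in S$. Multiplying by an element of $U(1)_Y$, we may also take $s_1(\gamma)=1$. Then $\gamma$ commutes with $SU(5)$. We proceed in three steps.

First, $u\mapsto C(\gamma u)$ is a class function on $SU(5)$. By assumption, every weight $(\mu_1,\dots,\mu_5)$ occurring in it has $|\mu_4-\mu_5|\le1$. Permutation invariance gives $|\mu_i-\mu_j|\le1$ for all $i,j$. So the function is a combination of the characters of ${\bf 1},{\bf 5},{\bf 5^*},{\bf 10},{\bf 10^*}$.

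Second, the ${\bf 27}$ contains one ${\bf 10}$ and no ${\bf 10^*}$. We can therefore choose numbers $f,f'$ such that $F=C-f\chi_{27}-f'\chi_{27^*}$ satisfies
$$F(\gamma u)=b\,\chi_{5^*}(u)+b'\chi_5(u)+k.$$
Its polynomial (2.6) is $P=-s(s-1)(bs-b')$. This must be divisible by the cubic $\Pi_\gamma$, which does not vanish at $s=0$. Hence $b=b'=0$, and
$$C=f\chi_{27}+f'\chi_{27^*}+k\qquad\text{on }\gamma T_5. \tag{3.3}$$
For $\gamma=1$, condition (A) gives $f=-f'=n$, and $C(1)=0$ gives $k=0$. Thus (3.2) holds on $T_5$, and so on all its Weyl images.

Third, we compare $\gamma T_5$ with one of these images. Write $\epsilon_1,\dots,\epsilon_5$ for the weights of the ${\bf 5}$. The ${\bf 78}$ contains two ${\bf 10}$'s of $SU(5)$, with $(V,V')=(4,0)$ and $(-1,-3)$. Let $\rho$ be the root of weight $\epsilon_1+\epsilon_2$ in the first, and $\rho'$ the root of weight $\epsilon_1+\epsilon_3$ in the second. Let $\tau$ be the product of their reflections.

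The two roots are independent on the Lie algebra $\mathfrak t_5$ of $T_5$. So $(\tau-1)\mathfrak t_5$ is spanned by their coroots. These are independent modulo $\mathfrak t_5$, because their $(V,V')$ charges are independent. Hence $T=T_5\cdot\tau(T_5)$, and there is a point $g_0\in\gamma T_5\cap\tau(T_5)$.

Both roots vanish on $h={\rm diag}(1,-1,-1,2,-1)\in\mathfrak t_5$. The whole curve $g_0e^{i\theta h}$ therefore lies in the intersection. On it, (3.2) and (3.3) give
$$(f-n)\chi_{27}+(f'+n)\chi_{27^*}+k=0.$$
On ${\bf 27}={\bf 10}+2\cdot{\bf 5^*}+{\bf 5}+2\cdot{\bf 1}$, the generator $h$ has the eigenvalue $3$ exactly once, and all its other eigenvalues lie in $[-2,2]$. The coefficients of $e^{\pm3i\theta}$ give $f=n$ and $f'=-n$, and then $k=0$. This proves Result 3.

We can now determine which symmetries avoid exotic matter altogether.

**Result 4.** *If the only protected fermions with SM charges are the $n$ families, then $\Gamma\subset U(1)_Y\times U(1)_{B-L}$, up to an $SU(2)_E$ rotation.*

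Let $M$ be the three-dimensional representation of the centralizer on the bosons. Let $t$ be its character on the $({\bf 3},{\bf 2})$ in the ${\bf 27}$. By (3.1), $\det M=t^{-3}$ and
$${\bf 27}=({\bf 3},{\bf 2})\,t+({\bf 3^*},{\bf 1})\,tM+({\bf 3},{\bf 1})\,t^{-2}+({\bf 1},{\bf 2})\,t^{-2}M^*+({\bf 1},{\bf 1})\,tM^*. \tag{3.4}$$
Under $\Gamma$ we have $M=s_1\oplus M'$, where $M'$ consists of the two bosons with $Y=1/6$.

By Result 3, the triplet $({\bf 3},{\bf 1})_{-1/3}\,t^{-2}$ is protected unless its conjugate occurs in (3.4). This requires $M'$ to contain $t$. After an $SU(2)_E$ rotation, $\Gamma$ then acts diagonally on $M$, with $s_3=t$ and $s_2=t^{-4}s_1^{-1}$.

The ${\bf 27}$ is faithful, so an element of this form is determined by $(t,s_1)$. With the first $B-L$ assignment, $\exp[i\theta Y+i\phi(B-L)]$ has this form, with $(t,s_1)=(\sigma_3,\sigma_1)$. These values cover $U(1)^2$, which proves Result 4.

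## 4 Models

Every assignment in our lists for $SU(5)$, $SO(10)$ and $E_6$ is realized. The representation $n\times{\bf 27}$ satisfies (B) for all six pairs [5]. Its restrictions to $SO(10)\times U(1)_{V'}$ and $SU(5)\times U(1)_V\times U(1)_{V'}$ are anomaly free. Deleting $V'$, or $V$ and $V'$, from Result 2 gives exactly the lists of section 2. Harada's E-twisting flipped model is the pair $(3,2)$.

Condition (B) is far from fixing the representation. The number of conjugate pairs of complex $E_6$ representations with Dynkin labels at most $\Lambda$ grows like $\Lambda^6$. Their weights, restricted to the rank-five torus of ${\rm SM}\times U(1)_{B-L}$, occupy only $O(\Lambda^5)$ lattice points. So infinitely many independent integer combinations have $C=0$ on this torus. Any of them can be added to $n\times{\bf 27}$, with a negative coefficient read as the conjugate representation. Our results cover all these models.

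**Flipped models.** Flipped $SU(5)$ has one boson with $Y=1/6$, and flipped $SO(10)$ has two. The next member of this sequence is $E_6\times U(1)$ with three. It is excluded because $e^{i\theta/6}$ is only a double root of (2.7) at $\phi=0$. Models based on $E_7\times K$, $E_8\times K$ or $SO(N)\times K$ with $N>10$ are excluded by (2.9).

Schwarz [11] found a family of hypercharges in $E_6\times U(1)$ for which the ${\bf 27}$ contains a full generation. In that family the bosons have $Y=(-\frac56,\frac16,\frac16+\varepsilon)$. By Result 1, no choice of additional representations removes the chiral exotics unless $\varepsilon=0$.

**Family-dependent charges.** In $E_6$ itself, Result 3 shows that $\Gamma$ acts identically on all families unless higher weak multiplets stay massless. It also excludes the anomaly-free version of $B-L$ in which the right-handed neutrinos have charges $(-4,-4,5)$ [16], if the other exotics are to be heavy. Generation-dependent assignments within the ${\bf 27}$ [17] are consistent with this, since they concern which fields remain light after $\Gamma$ is broken.

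With a non-trivial $K$ family symmetries are possible, but (2.6) still restricts them. Let $X$ be a generator of $H\times K$ commuting with the SM. Suppose the protected triplets and doublets are $n$ families with $X$ charges $q_j,u_j,d_j,l_j$. Take $\gamma=\exp(i\theta Y+i\phi X)$, and consider a boson with $X$ charge $\xi$.

If this boson has $Y=-5/6$, the coefficients of $e^{-19i\theta/6}$ and $e^{-13i\theta/6}$ in $P(s_i)=0$ give
$$\{u_j\}=\{q_j+\xi\},\qquad \{l_j\}=\{d_j+\xi\}. \tag{4.1}$$
If it has $Y=1/6$, the coefficient of $e^{5i\theta/6}$ gives
$$\{q_j+2\xi\}\cup\{-u_j-\xi\}=\{d_j+\xi\}\cup\{-l_j\}. \tag{4.2}$$
These are equalities of lists with multiplicity. In either case, family-universal quark charges force family-universal lepton doublet charges. Therefore $L_\mu-L_\tau$ and $B-3L_\tau$ cannot be gauged in any of our groups $H\times K$ without protected exotic fermions.

**Scope.** The level-one assumption for $SU(N)$ cannot be dropped. The $SU(12)$ model of [9] has SM chirality and three $({\bf 3},{\bf 2})_{1/6}$ bosons, in conflict with (2.2). For $SU(N)$ with $N\ge6$ at level one, we fix the charges of the $({\bf 3},{\bf 2})$ boson but not the other components of $Y_H$. We do not treat models in which $SU(3)_C\times SU(2)_L$ is spread over several simple factors, and we do not construct Higgs sectors.

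## 5 Conclusion

We have classified the hypercharge and $B-L$ assignments in $SU(5)\times K$, $SO(10)\times K$ and $E_6\times K$ for all finite-dimensional fermion representations. The charges of the $({\bf 3},{\bf 2})$ gauge bosons must be roots of the quartic polynomial (2.7), and three of its roots are admissible. The groups $SU(5)$, $SO(10)$ and $E_6$ use one, two and three of them. This explains why the first two groups can be flipped while $E_6$ cannot, and it shows that Harada's six pairs are complete.

The same divisibility condition controls every other unbroken symmetry in $E_6$ that commutes with the SM. Large representations either reproduce the protected spectrum of the ${\bf 27}$ or leave massless multiplets of higher weak isospin. Only subgroups of $U(1)_Y\times U(1)_{B-L}$ allow all charged exotic fermions to be heavy.
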